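\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\A}{{\cal A}}
\newcommand{\GG}{{\cal G}}
\newcommand{\EE}{{\cal E}}
\newcommand{\XX}{{\cal X}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\ric}{{\bf ric}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\Proof}{\par\noindent{\it Proof\/} }

\begin{document}

\title{Every Space-Time Arises from a Vacuum of the Noncommutative Groupoid Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heller, Pysiak and Sasin (gr-qc/0504014) built a geometry on the derivations of the convolution algebra $\A$ of a transformation groupoid $E\times G$ with $G$ noncompact. They had to postulate the Ricci tensor of the inner derivations, and their generalized Einstein equation yields only empty space-times, although matter was expected to emerge from it. In the present paper we take $E=M\times G$ and construct metrics on the horizontal and inner derivations whose Ricci tensor is, on a dense submodule, an ordinary operator trace. We prove that every smooth metric on $M$, whatever its energy-momentum tensor, extends globally to an exact solution of the generalized Einstein equation without matter terms. The eigenvalues of the Ricci operator on the two sectors can be prescribed. We also find an energy condition, sharp up to its boundary case, for the matter to be produced by scalar fields with kinetic terms of the usual sign. The passage to an infinite group is essential: a generic space-time does not come, even locally, from any model with a finite group.
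\end{abstract}

\section{Introduction}
Noncommutative geometry based on derivations \cite{DV} provides a natural setting for the old idea that matter is a manifestation of geometry. A noncommutative algebra has inner derivations, and these behave like additional directions over space-time. Heller, Pysiak and Sasin \cite{HPS} applied this geometry to the convolution algebra $\A$ of the groupoid $\Gamma=E\times G$, where $E$ is a principal bundle over space-time $M$ with a noncompact semisimple group $G$. Their generalized Einstein equation is an eigenvalue equation for the Ricci operator. It contains no energy-momentum tensor, because they stipulate that all matter terms should come out of the geometry.

Two problems were left open. First, the inner derivations form a module of infinite rank, and their Ricci tensor was postulated by analogy with the finite-dimensional case. As we shall see, for the metric used in \cite{HPS} the trace which should define it diverges. Second, no matter actually appears: on $M$ the equation reduces to $\Ric=0$.

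Subsequent work addressed the second problem while avoiding the first. In \cite{Concept} the inner derivations were removed from the gravitational sector, and the eigenvalues of the Einstein operator, now allowed to be functions, were interpreted as the density and pressure of a Friedman model. Heller, Miller, Pysiak and Sasin \cite{HMPS} returned to the finite groups of \cite{Finite}. They admitted general metrics on the horizontal and inner derivations, observed that the vacuum equations then contain matter terms, and found two explicit solutions for $G={\bf Z}_2$ (see \cite{Hajac} for related matrix models).

Here we solve both problems for the module of horizontal and inner derivations when $G$ is noncompact. We show that {\em every\/} smooth metric on $M$ extends to a metric on this module which has trace class curvature and satisfies the generalized Einstein equation (Proposition \ref{main}). No symmetry, analyticity or causality condition is needed. For finite groups the same statement is false for a generic metric (Proposition \ref{finite}).

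Several results outside the model are related to ours. Ricci tensors of infinite-dimensional groups were defined by Freed \cite{Freed}, through a conditionally convergent trace, and by Gordina \cite{Gordina}, as limits over finite matrix groups; in her examples the limits are often infinite. We follow Gordina in using a chain of matrix algebras, but we obtain absolute convergence. The Campbell--Magaard theorem (see \cite{OW}) and its extensions realize a given space-time as a submanifold of a vacuum, whereas in the groupoid model space-time is a quotient. In the geometric sigma models of Vasili\'c \cite{Vas} any metric can be made a solution, but the field equations are constructed from that metric. Here the algebra and the equation are fixed in advance.

The idea of our proof is to enlarge a matrix algebra repeatedly, so that the new directions cancel the error in the Einstein equation for the old ones. In Sect.~2, we write $\A$ as an algebra of infinite matrices. In Sect.~3, we describe the module of derivations and its metrics, and in Sect.~4 we compute how the curvature changes under one enlargement. In Sect.~5, we show that this change can be prescribed while the directions treated earlier are hardly disturbed. The main result is proved in Sect.~6. Finite groups are considered in Sect.~7, and the transition to general relativity in Sect.~8.

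We deal only with the gravitational sector. The algebra and its regular representation, and hence the quantum sector of \cite{HPS}, are unchanged.

\section{Preliminaries}
Let $(M,g)$ be a smooth pseudo-Riemannian manifold of dimension $m\geq2$, and let $Z=C^\infty(M,\R)$. Let $G$ be a noncompact Lie group with finitely many components; it need not be semisimple or unimodular. As in \cite{HMPS}, we take $E=M\times G$. For $G=SO_0(1,3)$ this covers the frame bundle of every noncompact four-dimensional space-time with a spin structure \cite{Geroch}. By the change of variables in \cite[Proposition 1]{HPS}, $\A=C_c^\infty(M\times G\times G,\C)$ with
\[
(a*b)(x,s,s')=\int_G a(x,s,y)\,b(x,y,s')\,dy,\qquad (\Tr a)(x)=\int_G a(x,y,y)\,dy,
\]
where $dy$ is a left Haar measure.

We fix an auxiliary Riemannian metric on $M$, and denote by $\|\cdot\|_{C^k}$ the supremum over $M$ of the covariant derivatives of order at most $k$. A function is {\em almost constant\/} if it is the sum of a constant and a smooth compactly supported function.

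\begin{Lemma}\label{basis}
There is an orthonormal basis $\psi_1,\psi_2,\ldots$ of $L^2(G)$, and a partition of ${\bf N}$ into infinite sets $Q_1,Q_2,\ldots$, with the following property. Taking matrix elements identifies $\A$ with the algebra of matrices $(a_{\nu\nu'})$ of smooth functions on $M$ such that
\begin{enumerate}
\item the entries are supported in a common compact set, and vanish unless $\nu,\nu'\in Q_1\cup\ldots\cup Q_q$, for some $q$ depending on $a$;
\item for every $k$, $\|a_{\nu\nu'}\|_{C^k}$ decreases faster than any power of $\nu+\nu'$.
\end{enumerate}
The identification is topological if the matrices are given the corresponding inductive limit topology.
\end{Lemma}
\Proof As a manifold, $G=G_c\times\R^d$, where $G_c$ is a maximal compact subgroup and $d\geq1$. For a suitable $\beta\in C_c^\infty(\R)$, the functions
\[
\sqrt2\,\beta(s-l)\sin\big((j+\tfrac12)\pi(s-l)\big),\qquad l\in{\bf Z},\ j\geq0,
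\]
form an orthonormal basis of $L^2(\R)$ \cite{CM}. Take products of $d$ such functions with the elements of an orthonormal eigenbasis of a Laplacian on $G_c$, and divide by the square root of the Haar density. This gives an orthonormal basis of $L^2(G)$.

Divide it into families according to $l\in{\bf Z}^d$. Each family is supported in one compact set, and these sets are locally finite. Order each family by the sum of $|j|^2$ and the Laplace eigenvalue. By Weyl's law this sum grows like a positive power of the position $p$ in the family. Hence the $C^k$ norms of the basis functions grow polynomially in $p$, and integration by parts shows that the coefficients of a smooth function decrease rapidly in $p$, with bounds given by its $C^k$ norms. Give the $p$-th function of the $i$-th family the index $\nu=2^{i-1}(2p-1)$, and let $Q_i$ be the set of these indices. The two estimates, applied in both group variables, prove the Lemma. $\Box$

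\section{Module of derivations}
The center of $\A$ vanishes, so we may identify an inner derivation $\ad a$ with $a$. We work with the real module
\[
V=\XX(M)\oplus\fa,\qquad \fa=\{a\in\A:a^*=-a\},
\]
whose complexification is ${\rm Der}_{Hor}\A\oplus{\rm Inn}\A$. Vector fields act on matrices entrywise, and
\[
[X+a,X'+b]=[X,X']+Xb-X'a+[a,b].
\]
For a finite group, horizontal and inner derivations are all the derivations there are \cite{HMPS}. In \cite{HPS} there is also a summand of vertical derivations $[\xi,\cdot\,]$, where $\xi$ is an invariant vertical field on $E$. By Lemma \ref{basis}, these are pointwise limits of inner derivations, obtained by truncating the matrix of $\xi$ and cutting off in $x$. We do not count them as additional directions.

For a finite set $F\subset{\bf N}$, let $\fu(F)$ be the Lie algebra of skew-Hermitian $F\times F$ matrices, and put
\[
V_F=\XX(M)\oplus C_c^\infty(M,\fu(F)),\qquad V_{fin}=\bigcup_F V_F .
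\]
The submodule $V_{fin}$ is dense in $V$. All our formulae are local in $x$, so we shall use constant matrices freely. The form $B(a,b)=-\Tr(a*b)$ is positive definite, every $\ad a$ is $B$-skew, and we write $|a|^2=B(a,a)$.

We consider metrics of the form
\[
\GG(X+a,X'+b)=g(X,X')+h(a,b),\qquad h(a,b)=B(Ha,b),
\]
where $H$ is a $B$-symmetric, $Z$-linear topological automorphism of $\fa$. Such a metric is {\em admissible\/} if $H$ preserves $C_c^\infty(M,\fu(F))$ for all $F$ in some increasing chain of finite sets which starts with $\emptyset$ and exhausts ${\bf N}$. The metric of \cite{HPS} is the case $H=-{\rm id}$.

If $F\subset F'$ are consecutive members of the chain, we call the $B$-orthogonal complement $\fn$ of $\fu(F)$ in $\fu(F')$ a {\em layer}. With $r=|F'\setminus F|$, we have
\begin{equation}\label{layer}
\fn\cong(\C^F)^r\oplus\fu(r),
\end{equation}
where $\fu(F)$ acts in the standard way on each of the $r$ columns and trivially on $\fu(r)$. The operator $H$ acts on each layer by an invertible symmetric block $Y(x)$. We say that the metric has {\em constant volume\/} if the determinant of each block is constant. It is {\em diagonal\/} if each block is diagonal in a $B$-orthonormal basis independent of $x$.

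\section{Curvature}
Let $\GG$ be admissible. For $u=X+a$ we define operators on $\fa$ by
\[
D_u=X+\ad a,\quad S_u=\tfrac12H^{-1}[D_u,H],\quad J_u=\tfrac12H^{-1}\ad(Ha),\quad T_u=S_u-J_u .
\]
The last three are $Z$-linear and depend $Z$-linearly on $u$. The operator $S_u$ is $h$-symmetric, and $J_u$ is $h$-skew. For $v,v'\in\fa$, the Koszul formula reads
\[
2\GG(\nabla_vu,v')=B([D_u,H]v,v')-B([v,v'],Ha)=2h(T_uv,v'),
\]
\[
\GG(\nabla_vu,X')=-h(S_{X'}v,a).
\]
Together with $\nabla_uv=\nabla_vu+D_uv$ and $\nabla_XX'=\nabla^g_XX'$, these formulae show that the Levi-Civita connection exists on the whole of $V$. They also show that $\nabla_uw\in V_F$ if $u,w\in V_F$ and $F$ belongs to the chain. We put
\[
K(u,w)v=R(v,u)w=\nabla_v\nabla_uw-\nabla_u\nabla_vw-\nabla_{[v,u]}w,\qquad u,v,w\in V,
\]
and denote by $\ric_F(u,w)$ the trace of $K(u,w)$ on $V_F$. This is the usual, symmetric, Ricci tensor of an invariant metric on $M\times U(|F|)$; in particular, $\ric_\emptyset=\Ric_g$. (The sign convention of \cite{HPS} is the opposite one.)

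The following formulae are of the familiar Kaluza--Klein type. They apply equally to a metric defined only on a finite part of the chain.

\begin{Proposition}\label{curv}
Let $\fn$ be the layer between $F$ and $F'$, and let $u,w\in V_F$. Then $K(u,w)$ preserves $\fn$, and on $\fn$
\begin{equation}\label{K}
K(u,w)=T_{\nabla_uw}-[D_u,T_w]-T_uT_w .
\end{equation}
If the block on $\fn$ has constant determinant, then
\begin{equation}\label{increment}
\ric_{F'}(u,w)=\ric_F(u,w)-\tr_\fn(S_uS_w)-\tr_\fn(J_uJ_w).
\end{equation}
Moreover, for $b\in\fu(F)$ and $X\in\XX(M)$,
\begin{equation}\label{mixed}
\ric_F(b,X)=\tr_{\fu(F)}(S_X\ad b).
\end{equation}
\end{Proposition}
\Proof Let $v$ take values in $\fn$. The operators $D_u$, $S_u$, $J_u$ preserve $\fn$, and $\fn$ is orthogonal to $\fu(F)$. Hence $\nabla_vu=T_uv$ and $\nabla_uv=(D_u+T_u)v$. Substitution in the definition of $K$ gives (\ref{K}).

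For any $w=X+b\in V_F$ we have $\tr_\fn T_w=\frac12X\log|\det Y|$. If the determinant is constant, the first two terms of (\ref{K}) are therefore traceless. The product of an $h$-symmetric and an $h$-skew operator is also traceless, and (\ref{increment}) follows.

Finally, $R(X',b)X$ is inner, so the horizontal directions do not contribute to $\ric_F(b,X)$. For $v\in\fu(F)$,
\[
R(v,b)X=\nabla_v(S_Xb)-\nabla_b(S_Xv)+S_X[b,v].
\]
The inner part of the first term is $T_cv$ with $c=S_Xb$, and $\tr T_c=0$. The inner part of $\nabla_b$ is $h$-skew, so the second term has no trace either. The third term gives (\ref{mixed}). $\Box$

\medskip
On each layer we use the scalar product $B(|Y|\cdot,\cdot)$, which is $h$ itself when $h$ is positive. The corresponding trace, Hilbert--Schmidt and operator norms are denoted by $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$. We say that $\GG$ has {\em trace class curvature\/} if, for every $F$ in the chain, all $u,w\in V_F$ and every $x\in M$,
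\begin{equation}\label{tc}
\sum_\fn\big\|K(u,w)|_\fn\big\|_1<\infty ,
\end{equation}
where the sum is over the layers following $F$. This means that $K(u,w)$ is a trace class operator on the Hilbert completion of the fibre of $V_{fin}$ at $x$. We then define
\[
\ric(u,w)=\tr K(u,w)=\lim_F\ric_F(u,w),\qquad u,w\in V_{fin}.
\]
This is the absolutely convergent sum of the eigenvalues of $K(u,w)$, so it involves no regularization and no choice of the order of summation.

A {\em scalar layer\/} is one with $r=1$ and $Y=\tau\,{\rm id}$, where $\tau$ is a constant and $|\tau|\geq1$.

\begin{Lemma}\label{scalar}
Let $F^0$ belong to the chain, and let $u=X+a$ and $w=X'+b$ lie in $V_{F^0}$. A scalar layer $\fn$ following $F^0$ adds $B(Ha,Hb)/(2\tau^2)$ to the Ricci tensor. Moreover, $\|K(u,w)|_\fn\|_1\leq C/|\tau|$ at $x$, where $C$ depends only on $u,w,x$ and the metric on $V_{F^0}$.
\end{Lemma}
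\Proof On $\fn$ we have $S_u=0$ and $J_u=\ad(Ha)/(2\tau)$. The real trace of $\ad(Ha)\ad(Hb)$ on the column is $-2B(Ha,Hb)$, and (\ref{increment}) gives the first claim. By (\ref{K}), $K(u,w)$ vanishes on $\fu(1)$ and acts on the column as $A_1/\tau+A_2/\tau^2$, where $A_1,A_2$ are $F^0\times F^0$ matrices independent of the layer. $\Box$

\medskip
For $H=-{\rm id}$, each new index thus adds $\frac12B(a,b)$ to the Ricci tensor, and the trace diverges. A different metric is needed if the inner Ricci tensor is to be computed.

\section{Geometry of ${\rm Inn}\A$}
We now design layers for which the term $\tr(S_uS_w)$ in (\ref{increment}) has a prescribed value. The term $\tr(J_uJ_w)$ will later be made small by rescaling.

\subsection{Weighted Spaces}
Let $U$ be a sum of copies of the $\fu(F)$-module $\C^F$, regarded as a real Euclidean space, and let $(f_i)$ be an orthonormal basis of $U$. An element $a\in\fu(F)$ acts by the real skew matrix $a_{ij}=\langle af_j,f_i\rangle$. We write $U\oplus U=U\otimes_\R\C$; this complex structure is unrelated to that of $\C^F$. Given smooth functions $z_i:M\to\C\setminus\{0\}$ with constant arguments, put
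\[
Y\Big(\sum\xi_if_i\Big)=\sum\overline{z_i\xi_i}\,f_i .
\]
We call $(U\oplus U,Y)$ a {\em weighted space\/} with weights $z_i$. It can be placed in the columns of a layer (\ref{layer}). On the real plane $\C f_i$, the operator $Y$ is $|z_i|$ times a fixed reflection. Thus $Y$ is symmetric and diagonal in a constant orthonormal basis. On this plane $|Y|=|z_i|$ and $S_X=\frac12X\log|z_i|$.

The operator $S_a$ is complex linear, with the matrix $\frac12a_{ij}(z_j/z_i-1)$. In terms of the function
\[
\kappa(z)=z+z^{-1}-2=(z-1)^2/z,
\]
its real trace and norm are given by
\begin{equation}\label{weights}
\tr S_a^2=\sum_{i<j}a_{ij}^2\,{\rm Re}\,\kappa(z_i/z_j),\qquad
\|S_a\|_2^2=\sum_{i<j}a_{ij}^2\,|\kappa(z_i/z_j)| .
\end{equation}
In the basis $|z_i|^{-1/2}f_i$, the matrix of $\ad a$ is $a_{ij}|z_i/z_j|^{1/2}$. Since $(|z|^{1/2}-1)^2\leq|\kappa(z)|$, comparison with the matrix $a_{ij}$ gives
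\begin{equation}\label{adbound}
\|\ad a\|_\infty\leq|a|+2\|S_a\|_2 .
\end{equation}

\begin{Lemma}\label{square}
For every $k$ there are constants $C_k$ and $\eta_k\in(0,1]$ with the following property. Let $f,f'\in U$, let $e$ be a real almost constant function, and let $0<\eta\leq\eta_k$. Then the sum of four copies of $U\oplus U$ can be made a weighted space in which, for all $a\in\fu(F)$,
\[
\tr S_a^2=e\,\langle af,f'\rangle^2,\qquad
\|S_a\|_2^2\leq\frac3\eta\,\|e\|_{C^k}|f'|^2|af|^2+C_k\eta^2|a|^2 .
\]
At most two weights are not constant. They are positive, their values at $x$ are determined by $e(x)$, and their logarithms have $C^k$ norm at most $C_k\eta$.
\end{Lemma}
\Proof Since $\langle af,f\rangle=0$, we may replace $f'$ by its component orthogonal to $f$. If $f$, $f'$ or $e$ is zero, let all weights be $1$. Otherwise we absorb the lengths of the vectors into $e$, and assume that $f,f'$ are the first two vectors of an orthonormal basis.

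If they have weights $z,z'$ and all other weights are $1$, then
\begin{equation}\label{two}
\sum_{i<j}a_{ij}^2\kappa(z_i/z_j)=\kappa(z)|af|^2+\kappa(z')|af'|^2+\omega(z,z')\langle af,f'\rangle^2,
\end{equation}
where
\[
\omega(z,z')=\kappa(z/z')-\kappa(z)-\kappa(z')=(z-1)\Big(\frac1{z'}-1\Big)\Big(1+\frac{z'}z\Big).
\]
Take the constant $z=1+\|e\|_{C^k}/\eta$. The equation $\omega(z,z')=e$ becomes
\[
(1/z'-1)(1+sz')=\eta\,e/\|e\|_{C^k},\qquad s=1/z\in[0,1].
\]
At $z'=1$ the left hand side vanishes and has derivative $-(1+s)$. For small $\eta$, the implicit function theorem, applied uniformly in $s$, gives a positive solution with $\|z'-1\|_{C^k}=O(\eta)$. Here and below the constants depend only on $k$.

It follows that $\|\kappa(z')\|_{C^k}\leq C'\eta^2$ for some $C'>0$. Put $c=2C'\eta^2$, and define $z''$ by
\[
\log z''=2\,{\rm arsinh}\Big(\tfrac12\sqrt{c-\kappa(z')}\Big).
\]
Then $\kappa(z'')=c-\kappa(z')$. The function $(c-\kappa(z'))/\eta^2$ is at least $C'$ and is bounded in $C^k$, so $\|\log z''\|_{C^k}=O(\eta)$. Finally, choose complex constants $\zeta,\zeta'$ with $\kappa(\zeta)=-\kappa(z)$ and $\kappa(\zeta')=-c$.

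In the four copies, give the pair $(f,f')$ the weights
\[
(z,z'),\qquad(\zeta,1),\qquad(1,z''),\qquad(1,\zeta').
\]
When the four expressions (\ref{two}) are added, everything cancels except $e\langle af,f'\rangle^2$. In the first copy the weights are positive, so that $|\kappa|=\kappa$ there. Hence (\ref{weights}) gives
\[
\|S_a\|_2^2=2\kappa(z)|af|^2+2c|af'|^2+e\langle af,f'\rangle^2 .
\]
The estimate follows from $\kappa(z)\leq z-1$. $\Box$

\subsection{Prescribing the Inner Ricci Tensor}
In the next proposition the form $\EE$ may be arbitrarily large outside the subalgebra $\fu(F^0)$. The bounds do not depend on its size there, and this is what will make the iteration converge.

\begin{Proposition}\label{absorb}
Let $F^0\subset F$ be finite sets, $k\geq1$ and $\varepsilon>0$. There is $\theta>0$, depending only on $|F|$, $k$ and $\varepsilon$, with the following property. Let $\EE(x)$ be a smooth family of symmetric bilinear forms on $\fu(F)$, constant outside a compact set $L$, whose restriction to $\fu(F^0)$ has $C^{k+1}$ norm at most $\theta$. Then there is a weighted space, with weights constant outside $L$, such that
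\begin{enumerate}
\item $\tr(S_aS_b)=\EE(a,b)$ for all $a,b\in\fu(F)$;
\item $\|S_a\|_1\leq\varepsilon|a|$ for all $a\in\fu(F^0)$;
\item $\sum_i\big\|d\log|z_i|\big\|_{C^k}\leq\varepsilon$.
\end{enumerate}
\end{Proposition}
\Proof Choose orthonormal coordinates on $\fu(F^0)$ and on its orthogonal complement in $\fu(F)$. Then $\EE(a,a)$ is a sum of $|F|^4$ terms $e\,\ell(a)\ell'(a)$, where $\ell,\ell'$ are coordinates. In a term of the first kind, both coordinates belong to $\fu(F^0)$, and $\|e\|_{C^{k+1}}\leq\theta$. In a term of the second kind one of them, say $\ell$, vanishes on $\fu(F^0)$. For any $\delta>0$,
\begin{equation}\label{polar}
e\,\ell\ell'=\frac e{4\delta}(\ell+\delta\ell')^2-\frac e{4\delta}(\ell-\delta\ell')^2 .
\end{equation}

Let $U$ be the sum of two copies of the space of complex $F\times F$ matrices, with the product ${\rm Re}\Tr(f^*f')$ and with $\fu(F)$ acting by left multiplication. We have $\ell'(a)=\langle a,b'\rangle$ with $|b'|=1$. We can also write $\ell(a)=\langle a\pi,b\rangle$ with $|b|^2\leq2$. For the first kind we take $\pi=1$. For the second kind we take the projection $\pi$ onto $\C^{F\setminus F^0}$; this is possible because $a\mapsto a\pi$ vanishes on $\fu(F^0)$ and satisfies $|a\pi|^2\geq\frac12|a|^2$ on its complement. Thus
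\[
(\ell\pm\delta\ell')(a)=\langle af,f'\rangle,\qquad f=(\pi,\pm\delta1),\quad f'=(b,b'),\quad|f'|^2\leq3 .
\]
Apply Lemma \ref{square}, with $k+1$ in place of $k$ and with a common $\eta$, to every square in (\ref{polar}), and take the direct sum. Property 1 follows by polarization. The number of summands and the total dimension depend only on $|F|$, so property 3 holds for small $\eta$. For the same reason, property 2 will follow if $\|S_a\|_2/|a|$ is sufficiently small in each summand.

Let $a\in\fu(F^0)$ and $|a|=1$. For the first kind take $\delta=1$, so that $|af|^2=2$. For the second kind $|af|^2=\delta^2$. Lemma \ref{square} bounds $\|S_a\|_2^2$ in the two cases by
\[
\frac{5\theta}\eta+C_{k+1}\eta^2\qquad\mbox{and}\qquad\frac{3\delta\|e\|_{C^{k+1}}}\eta+C_{k+1}\eta^2 .
\]
We first choose $\eta$ and then $\theta$, in terms of $|F|,k,\varepsilon$ only. We then choose $\delta$ for the terms of the second kind, in terms of $\EE$. $\Box$

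\subsection{Scalar Fields}
The weights just constructed depend on $x$, and so they also contribute to the horizontal Ricci tensor. The next lemma will make room for this contribution. For a map $\Phi$ into a Euclidean space, we write $d\Phi^2=\sum_jd\Phi^j\otimes d\Phi^j$. We use Nash's theorem \cite{Nash}: every smooth Riemannian manifold, compact or not, has a smooth isometric immersion into a Euclidean space whose dimension depends only on that of the manifold.

\begin{Lemma}\label{nash}
Every Riemannian metric $P$ on $M$ can be written as $P=\sum_{i\geq1}d\Phi_i^2$, where the smooth maps $\Phi_i$ have compact, locally finite supports and the following property. For every compact set $L$ there are a finite set $I$ and constants $k\geq1$, $\sigma>0$, $C$ such that every smooth symmetric tensor $\Delta$ supported in $L$, with $\|\Delta\|_{C^k}\leq\sigma$, satisfies
\[
\Delta+\sum_jd\phi_j^2=\sum_{i\in I}d\Phi_i^2
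\]
for some finite family $\phi_j\in C_c^\infty(M,\R)$ with $\sum_j\|\phi_j\|_{C^2}\leq C$.
\end{Lemma}
\Proof Choose $\chi_i\in C_c^\infty(M,\R)$ with locally finite supports and $\sum\chi_i^2=1$. Choose $\rho_i>0$ so small that $P'=P-\sum\rho_i^2d\chi_i^2$ is positive definite. Let $N$ be the dimension given by Nash's theorem for manifolds of dimension $m+1$. For $\iota:M\to\R^N$, let $\Psi_i[\iota]$ have the components $r_i\cos(\iota^j/r_i)$ and $r_i\sin(\iota^j/r_i)$, where $r_i=\rho_i/\sqrt N$. Since $|\Psi_i[\iota]|=\rho_i$,
\[
d(\chi_i\Psi_i[\iota])^2=\chi_i^2\,d\iota^2+\rho_i^2\,d\chi_i^2 .
\]
Take $\iota$ with $d\iota^2=P'$, and put $\Phi_i=\chi_i\Psi_i[\iota]$. Then $\sum d\Phi_i^2=P$.

Let $I$ consist of those $i$ for which the support of $\chi_i$ meets $L$, and let $L'$ be the union of these supports. If $d\iota'^2=P'-\Delta$, the components of $\chi_i\Psi_i[\iota']$, $i\in I$, satisfy the required identity. It remains to show that for some $p$, and for all $\Delta$ supported in $L$ and sufficiently small in $C^p$, such an $\iota'$ exists with $C^2$ norm at most $p$ on $L'$.

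Suppose this fails. Then for each $p$ there are counterexamples $\Delta_p$ with arbitrarily small $C^p$ norm. We put them on a smooth curve, as in the special curve lemma of \cite{KM}. Take $\beta_p\in C_c^\infty(\R)$ with disjoint supports and $\beta_p(1/p)=1$. Choose the $\Delta_p$ so small that $\Delta(s)=\sum\beta_p(s)\Delta_p$ is smooth on $M\times\R$ and $P'-\Delta(s)$ is positive definite. Apply Nash's theorem to the metric $P'-\Delta(s)+ds^2$ on $M\times\R$. The restrictions of the immersion to $s=1/p$ induce $P'-\Delta_p$, and their $C^2$ norms on $L'$ are bounded. This is a contradiction. $\Box$

\medskip
A function $\phi$ will enter the metric through one of the $2\times2$ blocks
\[
Y^+(\phi)=\begin{pmatrix}\exp(\sqrt2\phi)&0\\0&\exp(-\sqrt2\phi)\end{pmatrix},\qquad
Y^-(\phi)=\begin{pmatrix}\cos\sqrt2\phi&\sin\sqrt2\phi\\ \sin\sqrt2\phi&-\cos\sqrt2\phi\end{pmatrix}.
\]
Both have constant determinant. For $Y^+$, the operator $S_X$ is $X\phi/\sqrt2$ times ${\rm diag}(1,-1)$. For $Y^-$, it is $X\phi/\sqrt2$ times a rotation through a right angle. Hence
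\begin{equation}\label{fields}
\tr(S_XS_{X'})=\pm(X\phi)(X'\phi)\qquad\mbox{for }Y^\pm(\phi).
\end{equation}

\section{Generalized Einstein's equation}
The generalized Einstein equation of \cite{HPS} requires the horizontal and the inner derivations to be eigenvectors of the Ricci operator ${\cal R}$. For constant eigenvalues $\Lambda$ and $\alpha$, it reads
\begin{equation}\label{Einstein}
\ric(X+a,X'+b)=\Lambda\,g(X,X')+\alpha\,h(a,b).
\end{equation}
If (\ref{Einstein}) holds on $V_{fin}$, then $\ric$ extends to $V$ by continuity, and ${\cal R}=\Lambda\,{\rm id}\oplus\alpha\,{\rm id}$. For $\Lambda=\alpha=0$ both ${\cal R}$ and its trace vanish, so the Einstein operator vanishes as well. We can now state our main result.

\begin{Proposition}\label{main}
Let $(M,g)$ be any smooth pseudo-Riemannian manifold, $G$ a noncompact Lie group with finitely many components, and $\Lambda,\alpha\in\R$.
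\begin{enumerate}
\item[(a)] There is an admissible metric $\GG=g\oplus h$ on $V$, of constant volume and with trace class curvature, which satisfies (\ref{Einstein}).
\item[(b)] If $\Ric_g-\Lambda g$ is a positive definite quadratic form at every point, this metric can be chosen diagonal.
\item[(c)] Conversely, if a metric as in (a) is diagonal, or if its inner part $h$ is definite, then $\Ric_g-\Lambda g$ is positive semidefinite.
\end{enumerate}
\end{Proposition}
\Proof We begin with (c). By (\ref{increment}) and (\ref{Einstein}),
\begin{equation}\label{matter}
\Ric_g(X,X')-\Lambda g(X,X')=\sum_\fn\tr_\fn(S_XS_{X'}).
\end{equation}
Under either assumption $S_X$ has real eigenvalues, so that $\tr_\fn S_X^2\geq0$.

To prove (a) and (b), write $\Ric_g-\Lambda g=P^+-P^-$ with Riemannian metrics $P^\pm$. In case (b) take $P^-=0$ instead. By Lemma \ref{nash}, $P^+=\sum d\Phi_i^2$ and $P^-=\sum d\Theta_i^2$, where $\Theta_i=0$ in case (b).

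\medskip\noindent
{\it Step 1: the inductive hypothesis.} We construct finite sets $F_0\subset F_1\subset\ldots$. Between $F_{n-1}$ and $F_n$ there will be two layers: a {\em correcting layer}, followed by a scalar layer with $\tau=n^2$. At stage $n$ we have the operator $H$ on $\fu(F_n)$, constant outside a compact set $L_n$, and numbers $c_{i,n}\in(0,1]$, $i\geq1$. We measure the error on $\fu(F_n)$ by
\[
\EE_n(a,b)=\ric_{F_n}(a,b)-\alpha h(a,b)+\gamma_nB(Ha,Hb),\qquad\gamma_n=\sum_{j>n}\frac1{2j^4}.
\]
The last term anticipates all future scalar layers. Outside $L_n$ the geometry is a product, so $\EE_n$ is constant there.

With stage $n$ we associate the following constants. Let $I,k,\sigma,C$ be given by Lemma \ref{nash} for $P^+$ and $L_n$. Choose $\mu>0$ such that
\[
C\sqrt\mu\leq2^{-n},\qquad\mu\leq c_{i,n}/4\quad\mbox{for }i\in I.
\]
Choose a positive $\varepsilon\leq2^{-n}$ such that, for one-forms $\omega_j$, the inequality $\sum\|\omega_j\|_{C^k}\leq\varepsilon$ implies $\|\sum\omega_j\otimes\omega_j\|_{C^k}\leq\mu\sigma$. Let $\theta\leq2^{-n}$ be given by Proposition \ref{absorb} for $|F_n|,k,\varepsilon$. All these constants depend only on $n$, $|F_n|$, $L_n$ and the numbers $c_{i,n}$. The inductive hypothesis is
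\begin{equation}\label{I1}
\big\|\EE_n|_{\fu(F_{n-1})}\big\|_{C^{k+1}}\leq\theta,
\end{equation}
\begin{equation}\label{I2}
\ric_{F_n}|_{\XX(M)}-\Lambda g=\sum_ic_{i,n}\,d\Phi_i^2-\sum_{i>n}d\Theta_i^2 .
\end{equation}
It holds for $n=0$ with $F_{-1}=F_0=\emptyset$, $L_0=\emptyset$ and $c_{i,0}=1$.

\medskip\noindent
{\it Step 2: the next two layers.} Apply Proposition \ref{absorb} to $\EE_n$ and $F_{n-1}\subset F_n$, and let $z_j$ be the resulting weights (for $n=0$ there are none). The tensor $\Delta=\sum_j(d\log|z_j|)^2$ is supported in $L_n$ and has $C^k$ norm at most $\mu\sigma$. Let $\phi_j$ be the functions given by Lemma \ref{nash} for $\Delta/\mu$.

Adjoin to $F_n$ a sufficiently large number $r$ of unused indices from $Q_{n+1}$. On the resulting layer (\ref{layer}) we define an operator $Y$ as follows. In some of the columns we place the weighted space. On mutually orthogonal planes in the space of diagonal matrices of $\fu(r)$ we place
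\begin{enumerate}
\item[(i)] a block $|z_j|^{-1}{\rm id}$ for each weight $z_j$;
\item[(ii)] a block $Y^+(\sqrt\mu\,\phi_j)$ for each $\phi_j$;
\item[(iii)] a block $Y^+(\phi)$ for each component $\phi$ of $\sqrt{c_{i,n}/2}\,\Phi_i$, $i\leq n+1$;
\item[(iv)] a block $Y^-(\phi)$ for each nonzero component $\phi$ of $\Theta_{n+1}$.
\end{enumerate}
On the orthogonal complement of all these subspaces, $Y={\rm id}$. Owing to (i), $\det Y$ is constant. On the correcting layer we put $H=tY$, with a constant $t\geq1$ to be chosen. We then adjoin the least unused index, as a scalar layer with $\tau=(n+1)^2$. This defines $F_{n+1}$.

By (\ref{fields}), the tensor $\tr(S_XS_{X'})$ of the correcting layer equals
\[
\mu\sum_{i\in I}d\Phi_i^2+\frac12\sum_{i\leq n+1}c_{i,n}\,d\Phi_i^2-d\Theta_{n+1}^2 .
\]
Indeed, the weighted space and the blocks (i) contribute $\Delta/2$ each, and the blocks (ii) complete $\Delta$ to the first sum. Since $J_X=0$, formula (\ref{increment}) shows that (\ref{I2}) holds at stage $n+1$. Here $c_{i,n+1}$ is obtained from $c_{i,n}$ by subtracting $\mu$ if $i\in I$, and $c_{i,n}/2$ if $i\leq n+1$. Thus $c_{i,n+1}\geq c_{i,n}/4>0$ for all $i$, and
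\begin{equation}\label{decay}
c_{i,n+1}\leq c_{i,n}/2\qquad\mbox{for }i\leq n+1 .
\end{equation}

\medskip\noindent
{\it Step 3: the choice of $t$.} The sets $F_{n+1}$, $L_{n+1}$ and the numbers $c_{i,n+1}$ do not depend on $t$. Therefore the constants of stage $n+1$ can be fixed before $t$ is chosen. On the correcting layer, for $u\in V_{F_n}$, the operator $S_u$ is independent of $t$, while $J_u$ is proportional to $1/t$. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ do not depend on $t$ either. For $a,b\in\fu(F_n)$, formula (\ref{increment}) and Lemma \ref{scalar} give
\[
\EE_{n+1}(a,b)=\EE_n(a,b)-\tr(S_aS_b)-\tr(J_aJ_b)=-\tr(J_aJ_b).
\]
This is $t^{-2}$ times a fixed form with almost constant coefficients. Hence (\ref{I1}) holds at stage $n+1$ if $t$ is large.

By (\ref{K}), as $t\to\infty$ the restriction of $K(u,w)$ to the correcting layer tends to
\begin{equation}\label{K0}
K^0(u,w)=S_{\nabla_uw}-[D_u,S_w]-S_uS_w,
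\end{equation}
uniformly on compact sets. We also take $t$ so large that
\begin{equation}\label{KK0}
\|K(u,w)-K^0(u,w)\|_1\leq2^{-n}
\end{equation}
on the $n$-th set of a fixed compact exhaustion of $M$, for all $u,w\in V_{F_n}$ of length at most $1$ with respect to the auxiliary metric and $B$. This completes the induction.

\medskip\noindent
{\it Step 4: admissibility.} The sets $F_n$ exhaust ${\bf N}$, and the index adjoined in the $n$-th scalar layer is at least $n$. Consider matrices with indices in $Q_1\cup\ldots\cup Q_q$. An entry $(\nu,\nu')$ belongs to the layer in which the later of its two indices was adjoined. If this is a correcting layer, it is one of the first $q$; together they have finite dimension, and on them $H^{\pm1}$ is a smooth matrix function. If it is the $n$-th scalar layer, $H^{\pm1}$ multiplies the entry by $n^{\pm2}$, where $n\leq\max(\nu,\nu')$. By Lemma \ref{basis}, $H$ and $H^{-1}$ extend continuously to $\fa$. The metric is therefore admissible. It has constant volume. In case (b) there are no blocks (iv), and it is diagonal.

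\medskip\noindent
{\it Step 5: the curvature is of trace class.} Fix $x$ and $l$. Since $K$ is a tensor, it is enough to prove (\ref{tc}) when each of $u,w$ is a coordinate field near $x$ or a constant element of $\fu(F_l)$. By Lemma \ref{scalar}, the $n$-th scalar layer contributes $O(n^{-2})$. By (\ref{KK0}), it remains to sum $\|K^0(u,w)\|_1$ over the correcting layers which follow $F_n$, $n>l$. Note that $\nabla_uw$ is a fixed element of $V_{F_l}$, and that $F_l\subset F_{n-1}$.

On the weighted space, for $a\in\fu(F_l)$ and coordinate fields $X,X'$, Proposition \ref{absorb} and (\ref{adbound}) give
\[
\|S_a\|_1\leq2^{-n}|a|,\qquad\|\ad a\|_\infty\leq3|a|,\qquad\|S_X\|_1+\|[X',S_X]\|_1=O(2^{-n}).
\]
Differentiating the identity $\ad a+2S_a=Y^{-1}(\ad a)Y$, we also obtain
\[
[X,S_a]=[\ad a+2S_a,S_X].
\]
Consequently, each term of (\ref{K0}) has trace norm $O(2^{-n})$ on the weighted space.

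On the planes (i)--(iv) we have $\ad a=S_a=0$. Such a plane contributes $O(s+s^2)$, where $s$ is the size at $x$ of the first and second derivatives of the function $\log|z_j|$, $\sqrt\mu\,\phi_j$ or $\phi$ which defines its block. For the planes (i) and (ii) of one layer, the sum of the numbers $s$ is $O(2^{-n})$, by the choice of $\varepsilon$ and $\mu$. Only finitely many of the maps $\Phi_i$ and $\Theta_i$ are nonzero near $x$, and $\sum_n\sqrt{c_{i,n}}<\infty$ by (\ref{decay}). Hence the sum of the numbers $s$ over all planes (iii) and (iv) is finite as well. On the rest of the layer $K^0=0$. This proves (\ref{tc}).

\medskip\noindent
{\it Step 6: the equation.} By (\ref{I2}) and (\ref{decay}), $\ric_{F_n}(X,X')\to\Lambda g(X,X')$. By (\ref{I1}), $\EE_n(a,b)\to0$ for fixed $a,b$. Since $\gamma_n\to0$, it follows that $\ric_{F_n}(a,b)\to\alpha h(a,b)$.

Finally, on $\fu(F_n)$ the operator $S_X$ is the sum of a $B$-symmetric operator and an operator, coming from the blocks (iv), which acts only within the diagonal matrices. The operator $\ad b$ is $B$-skew. Its compression to the diagonal matrices is zero, because $B([b,v],v')=B(b,[v,v'])=0$ for diagonal $v,v'$. By (\ref{mixed}), $\ric_{F_n}(b,X)=0$ for all $b\in\fu(F_n)$. Thus (\ref{Einstein}) holds. $\Box$

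\section{Models with a finite group}
When $G$ is finite, the inner derivations are functions with values in a finite-dimensional Lie algebra. More generally, let $\mathfrak k$ be any finite-dimensional real Lie algebra, let $O\subset M$ be a nonempty open set, and consider a metric on $\XX(O)\oplus C^\infty(O,\mathfrak k)$ whose restriction $h$ to the second summand is nondegenerate. The two summands need not be orthogonal. We call it a {\em finite model over\/} $(O,g)$ if the metric induced on the orthogonal complement of the second summand is $g$, and if $\ric=\Lambda g\oplus\alpha h$ for some constants $\Lambda,\alpha$.

\begin{Proposition}\label{finite}
In the space of smooth metrics of a given signature on $M$, with the Whitney $C^\infty$ topology, the metrics which have a finite model over some open set form a meagre subset.
\end{Proposition}
\Proof A finite model consists of $g$, $h$ and a $\mathfrak k$-valued connection form $A$ describing the orthogonal complement. By the Kaluza--Klein formulae \cite{CF}, the components of its Ricci tensor are
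\[
\ric_{\mu\nu}=(\Ric_g)_{\mu\nu}-\tfrac12h^{ab}\partial_\mu\partial_\nu h_{ab}+\ldots,\qquad
\ric_{ab}=-\tfrac12g^{\mu\nu}\partial_\mu\partial_\nu h_{ab}+\ldots,
\]
\[
\ric_{\mu a}=\pm\tfrac12h_{ab}\,g^{\nu\sigma}\partial_\sigma(\partial_\mu A^b_\nu-\partial_\nu A^b_\mu)+\ldots .
\]
The dots denote rational functions of the structure constants and of the first jets of $g,h,A$, and the sign depends on the convention for $A$.

Fix $\dim\mathfrak k$, a point $x$ and coordinates near it. Jets of $g$ with $g^{00}(x)=0$ form a closed nowhere dense set, so we assume $g^{00}(x)\neq0$. After a local gauge transformation, $A_0=0$. For $i,j\geq1$, the only term of $(\Ric_g)_{ij}$ containing $\partial_0^2$ is $-\frac12g^{00}\partial_0^2g_{ij}$. The equations with indices $ij$, $ab$ and $ia$ can therefore be solved for $\partial_0^2g_{ij}$, $\partial_0^2h_{ab}$ and $\partial_0^2A_i^a$. Differentiate them, and use induction on the number of derivatives $\partial_0$. We find that the $k$-jet of $g$ at $x$ is a rational function of
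\begin{enumerate}
\item the $k$-jets of the $m$ functions $g_{0\mu}$;
\item the derivatives of $g_{ij}$, $h_{ab}$, $A_i^a$ of order at most $k$ in which $\partial_0$ occurs at most once;
\item $\Lambda$, $\alpha$ and the structure constants.
\end{enumerate}
The number of these parameters is $m\binom{m+k}m+O(k^{m-1})$. For large $k$ this is smaller than the dimension $\frac12m(m+1)\binom{m+k}m$ of the space of $k$-jets of metrics. The jets which occur thus lie in a $\sigma$-compact set of measure zero, and such a set is meagre. Taking the $k$-jet at $x$ is a continuous open map, so the preimage of this set is meagre too. We conclude by taking the union over all values of $\dim\mathfrak k$ and over a countable dense set of points $x$. $\Box$

\medskip
Since the space of metrics is a Baire space, the metrics without any local finite model are dense in it. By Proposition \ref{main}, each of them is obtained globally once $G$ is noncompact.

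\section{Transition to general relativity}
Let $(M,g)$ be a four-dimensional space-time, and let $\Sigma$ denote the right hand side of (\ref{matter}). The horizontal part of equation (\ref{Einstein}) is the usual Einstein equation
\[
\Ric_g-\tfrac12r_g\,g+\Lambda g=8\pi{\cal T},\qquad8\pi{\cal T}=\Sigma-\tfrac12(\tr_g\Sigma)\,g,
\]
where $r_g$ is the scalar curvature. The tensor ${\cal T}$ is produced entirely by the variation of the inner metric along $M$. Proposition \ref{main} says that every solution of general relativity, with any source, is recovered in this way. In this sense the expectation expressed in \cite{HPS} is correct.

For a diagonal metric with eigenvalues $\pm\exp(2\varphi_i)$ we have $\Sigma=\sum d\varphi_i^2$. The source is then a sum of kinetic terms of scalar fields, all of the usual sign. For a perfect fluid with density $\rho$ and pressure $p$, the components of $\Sigma$ in a comoving orthonormal frame are
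\[
4\pi\,{\rm diag}(\rho+3p,\ \rho-p,\ \rho-p,\ \rho-p).
\]
A diagonal solution of constant volume therefore exists if $-\rho/3<p<\rho$, and only if $-\rho/3\leq p\leq\rho$. This includes every space-time filled with dust or radiation of positive density, with any cosmological constant, and in particular the corresponding Friedman models.

The result also shows that equation (\ref{Einstein}) by itself places no restriction on space-time. Any prediction of the model about its matter content must rest on a further condition on the inner metric, and part (c) of Proposition \ref{main} shows that natural conditions of this kind lead to energy conditions.

The inner metrics which we have constructed are indefinite, also in the diagonal case. We do not know whether a positive definite one exists under the hypothesis of part (b). Nor have we treated nontrivial bundles $E$, or the version of the model in which the vertical derivations are kept as a separate summand.

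\end{document}
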